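\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Lattice animals and the width of the critical window in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Hammond attached two exponents to bond percolation on $\Z^d$. The first, $\varsigma$, describes the singularity in the growth rate of lattice animals of given surface-area-to-volume ratio. The second, $\lambda$, describes how far below $p_c$ a cluster of $n$ edges remains nearly as likely as it can be. He proved that $\varsigma\lambda\ge1$ when $\lambda<1/2$. For the plateau form of his definition of $\lambda$, we prove that $\varsigma\lambda=1$, with no restriction on $\lambda$, when $d=2$, when $d\ge11$ and, using recent critical estimates of Guo, Li and Zeng, when $d=3$.

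The main step shows that connection probabilities keep their critical order up to the correlation length. This extends the subcritical scaling relations of Kesten from the plane to three dimensions. In every dimension, we show that $\varsigma$ equals the exponent for correlation size and is at least two.

\tableofcontents

\section{Introduction}

Scaling theory predicts that slightly subcritical percolation has a single characteristic volume. Smaller clusters should be about as likely as they are at criticality, and larger ones should be exponentially rare. This picture is established in the plane \cite{Ke} and in high dimensions. In between, the possibility has remained that the model departs from critical behaviour long before exponential decay sets in.

Hammond \cite{Ha} approached the question through lattice animals. Let $\sigma_{n,m}$ count the animals that contain the origin and have $n$ edges and $m$ outlying edges. The cluster of the origin has $n$ edges with probability
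\begin{equation}\label{Pn}
P_p(n)=\sum_m\sigma_{n,m}\,p^n(1-p)^m .
\end{equation}
The exponential growth rate of $\sigma_{n,\lfloor\beta n\rfloor}$ is an explicit function of $\beta$ multiplied by a factor $g(\beta)$. This factor equals one up to $\alpha=1/p_c-1$ and is smaller thereafter. Write $1-g(\alpha+\epsilon)\approx\epsilon^{\varsigma}$. Write also $p_c-t_n\approx n^{-\lambda}$, where $t_n$ is the least $p$ at which $P_p(n)$ attains a fixed fraction $\kappa$ of its subcritical maximum. Hammond takes $\kappa=1$, proposes $\kappa<1$ as the form that measures the plateau of $P_p(n)$, and notes that his proofs cover both. His first main result \cite[Theorem 3.1]{Ha} is that
\[
\lambda<1/2\quad\text{implies}\quad\varsigma\lambda\ge1 .
\]
The opposite inequality would say that $P_p(n)$ does not change until $n$ reaches the characteristic volume. Our aim is to prove it.

The paper is organised as follows. In Section \ref{s2} we compare $g$ with the exponential decay rate of $P_p(n)$, up to constants and in every dimension. In Section \ref{s3} we state the hypotheses and the main result, Theorem \ref{main}, which gives
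\[
\varsigma\lambda=1\qquad\text{for every }\kappa\in(0,1).
\]
The case $d\ge11$ is also settled there. In Section \ref{s4} we prove stability below the correlation length without using planarity. In Section \ref{s5} we deduce the scaling laws for the decay rate and the moments of the cluster size. In Section \ref{s6} we show that $P_p(n)$ varies smoothly with $n$, and complete the proof.

The scope of the result is as follows. Sections \ref{s4}--\ref{s6} use an inequality of Feng \cite{Fe}, together with estimates at the single point $p_c$ that we collect as hypothesis $(\pi)$. For $d=2$ these estimates are classical. For $d=3$ they are Theorem 1.1 of the preprint \cite{GLZ}, whose proof uses an estimate from a companion paper listed there as in preparation; our three-dimensional statements depend on that theorem. We do not prove the identity for $4\le d\le10$, nor for $\kappa=1$. In those cases we obtain $\varsigma\lambda\ge1$ without the condition $\lambda<1/2$.

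\section{Notations and combinatorial results}\label{s2}

\subsection{General definitions}

We consider bond percolation on $\Z^d$, $d\ge2$, and refer to \cite{Gr} for the Harris and BK inequalities and Russo's formula. Distances and diameters are taken in the supremum norm $|\cdot|$. The ball and sphere of radius $r$ about $x$ are $\La_r(x)$ and $\partial\La_r(x)$. Radii are rounded down, and $x=0$ is omitted. A set of vertices is \emph{connected} if it is connected in the lattice, whatever the configuration. Its edges are those with both endpoints in it.

The cluster $\CC$ of the origin has $|\CC|$ edges and $\|\CC\|$ vertices, so that $\|\CC\|-1\le|\CC|\le d\|\CC\|$. Set
\[
\tau_p(x)=\PP_p(0\con x),\quad \pi_p(r)=\PP_p(0\con\partial\La_r),\quad W_p(r,R)=\PP_p(\La_r\con\partial\La_R).
\]
We drop the subscript from these three when $p=p_c$. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants.

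\begin{definition}
For $p<p_c$, the decay rate $q(p)$ and the correlation length $\xi(p)$ are given by
\[
q(p)=-\lim_n n^{-1}\log P_p(n),\qquad 1/\xi(p)=-\lim_r r^{-1}\log\pi_p(r).
\]
\end{definition}
Both limits are positive and nonincreasing in $p$. The function $\xi$ is continuous and tends to infinity at $p_c$ \cite[Chapter 6]{Gr}.

\begin{definition}
For $0<\beta<2(d-1)$, define $f$ and $g$ by
\[
f(\beta)=\lim_n(\sigma_{n,\lfloor\beta n\rfloor})^{1/n}=g(\beta)\,\frac{(\beta+1)^{\beta+1}}{\beta^\beta}.
\]
\end{definition}
We use the following facts from \cite[Theorems 2.1, 2.2 and Lemma 2.4]{Ha}.
\begin{itemize}
\item The limit $f$ exists and is log-concave, and $\sigma_{n,m}\le Cnf(m/n)^n$ for $m<2(d-1)n$.
\item We have $g=1$ on $(0,\alpha]$, a result of Delyon, and $g<1$ beyond $\alpha$.
\item The terms of (\ref{Pn}) with $m\ge2(d-1)n$ total at most $Ce^{-cn}$, uniformly in $p$.
\end{itemize}

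\subsection{Statement of the combinatorial theorem}

\begin{theorem}\label{comb}
For every $d\ge2$ and all $p<p_c$ close enough to $p_c$,
\[
q(p)\le-\log g(1/p-1)\le Cq(p)\qquad\text{and}\qquad q(p)\le C(p_c-p)^2 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{comb}}

Put $y=\log(1-p)$ and $y_c=\log(1-p_c)$, and define
\[
Z_n(y)=\sum_m\sigma_{n,m}e^{ym},\quad \Psi(y)=\sup_\beta\{\log f(\beta)+y\beta\},\quad \Psi_0(y)=-\log(1-e^y).
\]
The function $\Psi_0$ is what $\Psi$ would be if $g$ were identically one on $(0,\infty)$. So $G=\Psi_0-\Psi$ is nonnegative, and the choice $\beta=\alpha$ gives $G(y)\le C(y-y_c)^2$ near $y_c$. The facts above show that $n^{-1}\log Z_n(y)\to\Psi(y)$ near $y_c$. They also show that, for $p<p_c$ near $p_c$,
\begin{equation}\label{crude}
q(p)=G(y),\qquad P_p(n)\le Cn^2e^{-nq(p)} .
\end{equation}
This proves the last assertion of the theorem.

\begin{lemma}\label{convex}
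For some $c>0$, the function $\Psi(y)-cy^2$ is convex near $y_c$.
\end{lemma}

\pf Partition $\Z^d$ into the cubes $\La_3(z)$, $z\in7\Z^d$. Call a cube with $z\ne0$ \emph{special} for an animal if the animal's edges in the cube are exactly those of $\partial\La_3(z)$ and those of one of the paths
\[
z+(3e_1,\,2e_1,\,e_1),\qquad z+(3e_1,\,2e_1,\,2e_1+e_2).
\]
Replacing the first path by the second preserves $n$ and lowers $m$ by one. Group together the animals that differ by such replacements. A class with $N$ special cubes contributes $w(y)=e^{ym_0}(1+e^y)^N$ to $Z_n(y)$, for some $m_0$. Hence, near $y_c$ and for small $t$,
\[
w(y+t)w(y-t)\ge e^{cNt^2}w(y)^2 .
\]

Explore $\CC$ at $p_c$, revealing all the edges of a cube when it is first reached. Each new cube is special with a fixed positive probability, independently of the past. If $|\CC|=n$, at least $cn$ cubes are reached. For small $\epsilon$, the probability that $|\CC|=n$ and $N<\epsilon n$ is therefore at most $Ce^{-cn}$.

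Now $\Psi(y_c)=-\log p_c$ and $m\le4dn$. So, for $y$ near $y_c$ and $n$ large, the classes with $N\ge\epsilon n$ carry at least half of $Z_n(y)$. By the Cauchy--Schwarz inequality,
\[
Z_n(y+t)Z_n(y-t)\ge\tfrac14e^{c\epsilon nt^2}Z_n(y)^2 .
\]
Thus $\Psi(y+t)+\Psi(y-t)\ge2\Psi(y)+c\epsilon t^2$. $\Box$

\medskip
Fix $p<p_c$ near $p_c$. Let $\beta=1/p-1=\Psi_0'(y)$, and let $\beta'$ be a subgradient of $\Psi$ at $y$. For some fixed $t_0>0$ and all $|t|\le t_0$,
\[
0\le G(y+t)\le q(p)+(\beta-\beta')t+Ct^2 .
\]
Taking $t=\pm q(p)^{1/2}$ gives $|\beta-\beta'|\le Cq(p)^{1/2}$. By Lemma \ref{convex}, the function $h(t)=\Psi(y+t)-\Psi(y)-\beta t$ satisfies
\[
h(t)\ge ct^2-Cq(p)^{1/2}|t|\ge-C'q(p)\qquad(|t|\le t_0).
\]
It is convex, vanishes at zero and is positive at $\pm t_0$, so it is positive for $|t|>t_0$. Since $\log f$ is concave, $\log f(\beta)=\inf_{y'}\{\Psi(y')-y'\beta\}$. This identity reads
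\[
-\log g(\beta)=q(p)-\inf_th(t),
\]
and the theorem follows. $\Box$

\subsection{Notes}
The abundance of special cubes is an instance of a pattern theorem, in the sense of Madras \cite{Ma}. Georgakopoulos and Panagiotis \cite{GP} have extended the log-concavity of $f$, and its link with exponential decay, from animals to interfaces.

\section{Critical exponents and identities}\label{s3}

\subsection{Hypotheses}

\begin{definition}
Fix $\kappa\in(0,1]$. Let $t_n$ be the least $p\in(0,p_c]$ for which
\[
P_p(n)\ge\kappa\max_{p'\le p_c}P_{p'}(n).
\]
Hypotheses $(\lambda)$, $(\varsigma)$ and $(\varrho)$ assert, respectively, that there is an exponent in $(0,\infty)$ such that, as $n\to\infty$ or $\epsilon\downarrow0$,
\[
p_c-t_n=n^{-\lambda+o(1)},\qquad 1-g(\alpha+\epsilon)=\epsilon^{\varsigma+o(1)},\qquad q(p_c-\epsilon)=\epsilon^{\varrho+o(1)} .
\]
\end{definition}

\begin{definition}
Hypothesis $(\pi)$ asserts that there are $0<b\le a<1$ such that, for $1\le r\le R$ and $x\in\Z^d$,
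\[
c(r/R)^a\le\frac{\pi(R)}{\pi(r)}\asymp W(r,R)\le C(r/R)^b,\qquad\tau(x)\asymp\pi(|x|)^2 .
\]
\end{definition}
Hypothesis $(\pi)$ concerns only $p_c$, and does not require any exponent to exist. For $d=2$ it is a standard consequence of the Russo--Seymour--Welsh estimates, the BK inequality giving $a=1/2$; see \cite{Ke,BK}. For $d=3$ it is contained in \cite[Theorem 1.1]{GLZ}.

\subsection{Exponent relations}

\begin{theorem}\label{main}
Assume hypothesis $(\pi)$, and let $\kappa<1$. There is $C<\infty$ such that every interval $[N,CN]$ with $N$ large contains an integer $n$ for which
\[
C^{-1}\le-n\log g(1/t_n-1)\le C .
\]
In particular, if hypothesis $(\lambda)$ holds, then so does hypothesis $(\varsigma)$, and
\[
\varsigma\lambda=1 .
\]
\end{theorem}

The proof occupies Sections \ref{s4}--\ref{s6}. The next result needs only Theorem \ref{comb}.

\begin{theorem}\label{alld}
Let $d\ge2$.
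\begin{enumerate}
\item Hypotheses $(\varsigma)$ and $(\varrho)$ are equivalent. When they hold, $\varsigma=\varrho\ge2$.
\item If $(\varsigma)$ and $(\lambda)$ hold, then $\varsigma\lambda\ge1$.
\item If $(\lambda)$ holds and $\kappa<1$, then $\lambda\le1/2$. If also $d\ge11$, then $\varsigma=2$ and $\lambda=1/2$.
\end{enumerate}
\end{theorem}

\pf The first part is immediate from Theorem \ref{comb}.

The mean cluster size diverges as $p\uparrow p_c$ \cite{AN}. So, as in \cite{Ha}, the numbers $P^*(n)=\max_{p\le p_c}P_p(n)$ satisfy $\sum nP^*(n)=\infty$. Thus $P^*(n)\ge n^{-3}$ for infinitely many $n$. For these $n$, (\ref{crude}) gives $nq(t_n)\le C\log n$, which proves the second part.

Since $P_{n/(n+m)}(n)\le1$, Pinsker's inequality gives
\[
\sigma_{n,m}p^n(1-p)^m\le\exp\big\{-2(n-p(n+m))^2/(n+m)\big\}.
\]
The logarithmic derivative of the left side is $(n-p(n+m))/(p(1-p))$. Split (\ref{Pn}) according to whether $|n-p(n+m)|$ exceeds a large multiple of $(n\log n)^{1/2}$. For the same values of $n$, and $p\in[p_c/2,p_c]$, we find that
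\[
\Big|\frac{d}{dp}P_p(n)\Big|\le C(n\log n)^{1/2}P^*(n).
\]
If $\kappa<1$, then $p_c-t_n\ge c(n\log n)^{-1/2}$, and so $\lambda\le1/2$.

For $d\ge11$ the triangle condition holds \cite{FH}. By \cite{AN} we then have $q(p)\ge c(\EE_p\|\CC\|)^{-2}\ge c(p_c-p)^2$. Hence $\varrho=2$, and the rest follows. $\Box$

\medskip\noindent{\bf Remark.}
The alternative $\varsigma<2$, considered in Theorems 4.1 and 5.2 of \cite{Ha}, therefore never occurs.

\medskip\noindent{\bf Remark.}
The choice of $\kappa$ can matter. On the $k$-regular tree, $P_p(n)$ is proportional to $p^n(1-p)^{(k-2)n+k}$. The exact maximiser is then within $O(1/n)$ of $p_c$, although the plateau has width of order $n^{-1/2}$.

\subsection{Related exponent inequalities}

Let $\gamma,\delta,\nu,\Delta$ be the usual exponents for the mean cluster size, the critical volume tail, the correlation length and the ratio of successive moments. In general dimension one has $\Delta\ge2$ (Durrett and Nguyen), $\Delta\ge\gamma\delta/(\delta-1)$ (Newman), $\Delta\le2\gamma$ (Aizenman and Newman) and $\Delta\le\gamma+1$ (Hutchcroft); see \cite{Hu1} for these results and references. Newman's inequality points in the same direction as Hammond's. Theorem \ref{scaling} makes it an equality under hypothesis $(\pi)$.

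The equality $\theta(p_c)=0$, for which \cite{Ha} gives sufficient conditions, is now known in all dimensions through the reduction of Kozma and Nitzan \cite{KN}; see \cite{Go} for an account. Feng \cite{Fe} has since proved polynomial decay of $\pi$. These results and those of \cite{GLZ} concern the critical point itself.

\section{Stability below the correlation length}\label{s4}

From now on we assume hypothesis $(\pi)$ and take $p\in[p_c/2,p_c]$.

\begin{theorem}\label{stable}
For every $\eta>0$ there is $c>0$ such that
\[
\tau_p(x)\ge(1-\eta)\tau(x)\qquad\text{whenever }p<p_c\text{ and }|x|\le c\,\xi(p).
\]
\end{theorem}

The idea is as follows. An edge that matters at scale $r$ lies between two distinct clusters of diameter $r$. We show that such a pair can be grafted into a crossing at a larger scale $R\le\xi(p)$, so that the edge is pivotal for that crossing. The probability $W_p(r,R)$ is small, and so it has little room to vary with $p$. This bounds the total effect of such edges.

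\subsection{Some lemmas}

Put $M(r)=r^d\pi(r)$. For $1\le r\le R$, hypothesis $(\pi)$ gives
\begin{gather}
c(R/r)^{d-a}\le M(R)/M(r)\le(R/r)^d,\qquad \sum_{j\le r}\pi(j)\le Cr\pi(r),\label{reg}\\
\sum_{x\in\La_r}\pi(|x|)\le CM(r),\qquad\sum_{x\in\La_r}\tau(x)\le C\pi(r)M(r).\label{sums}
\end{gather}
Independence in disjoint boxes and annuli gives, for $A\ge2$ and $x\ne0$,
\begin{gather}
\PP_p\big(u\con\partial\La_r(u),\ v\con\partial\La_r(v)\big)\le C\pi(r)\,\pi(\min\{|u-v|,r\}),\label{two}\\
\PP_p\big(0\con x,\ 0\con\partial\La_{A|x|}\big)\le CA^{-b}\pi(|x|)^2 .\label{far}
\end{gather}
For example, if $h=|u-v|\le r/4$, the left side of (\ref{two}) is at most $\pi(h/3)^2W(2h,r)$. If $h>r/4$, it is at most $\pi(r/12)^2$.

\begin{lemma}\label{block}
For $A,s\ge1$, the probability that $\La_{As}$ contains no open path of diameter at least $s$ is at least $c(A)>0$.
\end{lemma}

\pf Choose $k$ with $W(t,kt)\le1/2$ for all $t\ge1$. If $s\ge4k$, cover $\La_{As}$ by boundedly many boxes of radius $t=\lfloor s/4k\rfloor$. A path of diameter $s$ crosses one of the corresponding annuli, so the Harris inequality applies. If $s<4k$, close every edge. $\Box$

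\begin{definition}
Let $\ell(p)$ be the largest integer $r$ such that $\tau_p(x)\ge\tau(x)/2$ for all $x\in\La_r$, with $\ell(p_c)=\infty$.
\end{definition}
The function $\ell$ is nondecreasing. By (\ref{far}), and since $\tau_p(x)\le\pi_p(|x|/3)^2$, there is an integer $A_0$ such that
\begin{equation}\label{low}
\PP_p(0\con x\text{ in }\La_{A_0|x|})\ge c\pi(|x|)^2,\qquad\pi_p(r)\ge c\pi(r)
\end{equation}
for $|x|\le\ell(p)$ and $3r\le\ell(p)$. Fix $K=10A_0+5$.

\begin{lemma}\label{paths}
Let $s$ be an integer with $20\le s\le\ell(p)/10$. If two connected sets of diameter at least $s$ meet $\La_{4s}$, then an open path in $\La_{Ks}$ joins them with probability at least $c$.
\end{lemma}

\pf Passing to connected subsets of diameter at least $s$, we may suppose that both sets lie in $\La_{5s}$. Choose $u$ in the first and $u'$ in the second with $|u-u'|\ge s/2$. Put $k=\lfloor s/20\rfloor$. For $0\le i\le k$, choose $w_i$ and $w_i'$ in the respective sets at distance $i$ from $u$ and $u'$.

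Let $X$ count the pairs $(i,j)$ with $w_i\con w_j'$ in $\La_{Ks}$. By (\ref{low}), $\EE_pX\ge c(k\pi(k))^2$. Each such connection gives arms of length $k$ from $w_i$ and $w_j'$, in the disjoint boxes $\La_{2k}(u)$ and $\La_{2k}(u')$. By (\ref{two}) and (\ref{reg}),
\[
\EE_pX^2\le\Big(C\sum_{i,j\le k}\pi(k)\pi(|i-j|)\Big)^2\le C(k\pi(k))^4 .
\]
Hence $\PP_p(X>0)\ge c$. $\Box$

\medskip
We need the following inequality. Its paths are deterministic and need not be open.

\begin{theorem}[Feng {\cite[Theorem 2]{Fe}}]
Let the edges of a finite graph be independent under $\QQ$, with arbitrary parameters in $[0,1]$. Let $o$ be a vertex and $F,T$ be sets of vertices, with $o\notin F$ and $\QQ(o\con F)>0$. Then
\[
\QQ(o\ncon T\mid o\con F)\le\max_\gamma\QQ(\gamma\ncon T)^{1/3},
\]
where $\gamma$ ranges over self-avoiding paths from $o$ stopped on reaching $F$.
\end{theorem}
Contract a set $U$ to a vertex and use $1-(1-x)^{1/3}\ge x/3$. This gives
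\begin{equation}\label{feng}
\QQ(U\con T,\ U\con F)\ge\tfrac13\,\QQ(U\con F)\,\min_\gamma\QQ(U\cup\gamma\con T),
\end{equation}
with $\gamma$ ranging over paths from $U$ to $F$. The bound is trivial if $U$ meets $F$.

\begin{lemma}\label{glue}
Let $s$ be as in Lemma \ref{paths}. Let $Q$ be a connected set of diameter at most $As$, and let $Q^+$ be the set of vertices within distance $Ks$ of $Q$. Let $\QQ$ be a product measure on a finite box containing $Q^+$, with parameter $p$ on the edges of $Q^+$ and arbitrary parameters elsewhere. Suppose that each of $U,V$ is either disjoint from $Q^+$, or connected with diameter at least $s$. Then, with constants depending on $A$:
\begin{enumerate}
\item $\QQ(U\con\gamma)\ge c\,\QQ(U\con Q)$ for every connected set $\gamma$ of diameter at least $s$ that meets $Q$;
\item $\QQ(U\con Q,\ V\con Q)\le C\,\QQ(U\con V)$.
\end{enumerate}
\end{lemma}

\pf Let $z\in Q$. The union of $U$ with a path from $U$ to $\La_s(z)$ contains a connected set of diameter at least $s$ that meets $\La_s(z)$. By Lemma \ref{paths} and (\ref{feng}),
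\[
\QQ(U\con\gamma)\ge c\,\QQ(U\con\La_s(z))
\]
for every connected $\gamma$ of diameter at least $s$ that meets $\La_{4s}(z)$.

Cover $Q$ by boundedly many boxes $\La_s(z)$ centred in $Q$, and take for $\gamma$ a neighbouring box of the cover. Since $Q$ is connected, the probabilities $\QQ(U\con\La_s(z))$ are all comparable. Each is thus at least $c\,\QQ(U\con Q)$, and the first part follows.

Now (\ref{feng}), with the first part applied to $V$, gives
\[
\QQ(U\con V)\ge c\,\QQ(U\con Q)\,\QQ(V\con Q).
\]
If $U$ and $V$ both reach $Q$ but $U\ncon V$, the two connections occur disjointly. The BK inequality completes the proof. $\Box$

\subsection{Separating two clusters}

\begin{definition}
Let $\mathcal T(r)$ be the event that $0$ and $e_1$ lie in distinct open clusters of $\La_r$, both meeting $\partial\La_r$. Write $\psi_p(r)$ for its probability. For $u,v\in\partial\La_t$, let $\mathcal S(t,s,u,v)$ be the event that
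\begin{gather*}
0\con\La_s(u)\text{ in }\La_t,\qquad e_1\con\La_s(v)\text{ in }\La_t,\\
\La_{3Ks}(u)\ncon\La_{3Ks}(v)\text{ in }\La_{t+s}.
\end{gather*}
\end{definition}

\begin{lemma}\label{sep}
For every large integer $H$ there are $c,C,r_0$ with the following property. If $r_0\le r\le\ell(p)$, then there are integers $s,t$ and points $u,v\in\partial\La_t$ with
\[
\max\{20,cr\}\le s\le r/H,\qquad r\le t\le2r-s,\qquad|u-v|\ge(H-1)s,
\]
such that
\[
\psi_p(2r)\le2^{-d-1}\psi_p(r)+C\,\PP_p(\mathcal S(t,s,u,v)).
\]
\end{lemma}

\pf For an integer $k$ to be chosen, put $s=\lfloor r/4kH\rfloor$ and $R_j=r+4Hsj$. Fix $0\le j<k$ and let $t=R_j+2Hs$. Choose an ordered set of boundedly many \emph{marks} on $\partial\La_t$, such that every vertex of $\partial\La_t$ is within $s$ of a mark. Let $\mathcal S_j$ be the union of the events $\mathcal S(t,s,u,v)$ over marks with $|u-v|\ge(H-1)s$.

Let $\QQ$ be the law of the configuration in $\La_{R_{j+1}}$ given that in $\La_{R_j}$. We claim that
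\begin{equation}\label{claim}
\QQ(\mathcal T(R_{j+1})\setminus\mathcal S_j)\le1-\epsilon,
\end{equation}
where $\epsilon\in(0,1/2)$ depends on $H$ but not on $k$. This is clear if $\QQ(0\con e_1)\ge\epsilon$, so suppose otherwise.

Call a mark $v$ \emph{heavy} if $\QQ(0\con\La_{Hs}(v))\ge1/10$. Let $F$ be the union of $\La_s(v)$ over heavy marks. By Lemma \ref{glue} with $Q=\La_{Hs}(v)$, any fixed path from $e_1$ to $F$ is joined to $0$ with probability at least $c(H)$. So (\ref{feng}) gives $\QQ(e_1\con F)\le C(H)\epsilon$. Choose $\epsilon$ to make this at most $1/10$.

On $\mathcal T(R_{j+1})$, let $v$ be the first mark with $e_1\con\La_s(v)$ in $\La_t$, and define $u$ similarly from $0$. Given the cluster of $e_1$, the edges not touching it retain their law. So, if $v$ is not heavy, $0\con\La_{Hs}(v)$ has conditional probability at most $1/10$. Therefore
\[
\QQ\big(\mathcal T(R_{j+1}),\ 0\con\La_{Hs}(v)\big)\le1/5 .
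\]
The same bound holds for $e_1\con\La_{Hs}(u)$.

If neither connection occurs, then $|u-v|\ge(H-1)s$. Moreover, an open path from $\La_{3Ks}(u)$ to $\La_{3Ks}(v)$ must then avoid the clusters of $0$ and $e_1$. Given these clusters, such a path exists with probability at most $W(3Ks,Hs/2)$, which is at most $1/10$ for large $H$. The left side of (\ref{claim}) is thus at most $1/2$, proving the claim.

Applying (\ref{claim}) for each $j$ gives
\[
\psi_p(2r)\le(1-\epsilon)^k\psi_p(r)+\sum_j\PP_p(\mathcal S_j).
\]
Choose $k$ with $(1-\epsilon)^k\le2^{-d-1}$. The number of triples $(t,u,v)$ is then bounded, and we take the most likely one. $\Box$

\subsection{Producing pivotal edges}

\begin{lemma}\label{piv}
There are $C,C_0,r_0$ such that, for $p<p_c$ and integers $r,R$ with $r_0\le r\le\ell(p)$ and $C_0r\le R\le\xi(p)$,
\[
r^d\big(\psi_p(2r)-2^{-d-1}\psi_p(r)\big)\le C\,\frac{d}{dp}W_p(r,R).
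\]
\end{lemma}

\pf Take $\mathcal S=\mathcal S(t,s,u,v)$ from Lemma \ref{sep}, with $H$ large. We must show that $r^d\PP_p(\mathcal S)\le C\frac{d}{dp}W_p(r,R)$. Work in $\La_{2R}$, and let $Z=\La_{2R}\setminus\La_{R-1}$.

\emph{Step 1: approaching the outer cluster.}
Let $\mathcal B$ be the set of vertices joined to $Z$, including $Z$ itself. For large $C_0$, it misses $\La_{22r}$ with probability at least $1/2$. Fix such a value $B$ of $\mathcal B$. Let $S\supseteq\La_r$ be the set of vertices at distance at least $20r$ from $B$. Let $I$ be the set of $z\in r\Z^d$ that lie within $r/2$ of a vertex at distance exactly $20r$ from $B$. Then $I\subseteq\La_R$. Put
\[
\varphi=\sum_{z\in I}\PP_p(\La_r\con\La_r(z)\text{ in }S).
\]
In an unconditioned configuration on $\Z^d$, cut a self-avoiding open path from $\La_r$ to $\partial\La_{R+N}$ where it first comes within $20r$ of the fixed set $B$. The BK inequality gives $W_p(r,R+N)\le\varphi W_p(r,N)$ for $N\ge r$. Hence $\pi_p(r+kR)\le\varphi^k$ for all $k$, and so
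\begin{equation}\label{phi}
\varphi\ge e^{-R/\xi(p)}\ge e^{-1}.
\end{equation}
For each $z\in I$, take a vertex as in the definition of $I$ and a nearest point of $B$ to it, and round the latter to $w\in r\Z^d$. Then $19r\le|z-w|\le21r$, the box $\La_r(w)$ meets $B$, and
\begin{equation}\label{gap}
{\rm dist}(z,B)\ge19r,\qquad{\rm dist}(w,S)\ge19r .
\end{equation}

\emph{Step 2: two corridors.}
Let $x$ be a vertex within $r/2$ of $(z+w)/2$, and let $y=x+e_1$. We draw curves from $x+u$ to $z$ and from $x+v$ to $w$, depending only on $(x,z,w)$. They move radially away from $x$, except between radii $3r$ and $4r$. There the two directions turn at bounded speed: they spread until they are opposite, rotate together until the first points at $z$, and then the second is adjusted to point at $w$. Since the final directions are nearly opposite, the curves are at distance at least $c_d|u-v|$ from each other, where $c_d$ depends only on $d$.

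Let $Q_1$ consist of $\La_s(x+u)$, $\La_r(z)$ and the vertices within distance one of the first curve. Define $Q_2$ likewise. These sets are connected and have diameter at most $Cs$. For large $H$,
\begin{gather}
{\rm dist}(Q_1^+,Q_2^+)\ge s,\qquad Q_1^+\subseteq\La_{16r}(z),\qquad Q_2^+\subseteq\La_{16r}(w),\label{cor1}\\
Q_1^+\cap\La_{t+s}(x)\subseteq\La_{3Ks}(x+u),\qquad Q_2^+\cap\La_{t+s}(x)\subseteq\La_{3Ks}(x+v).\label{cor2}
\end{gather}
Let $\mathcal E(x,z,w)$ be the event that
\[
\La_r\con Q_1,\quad x\con Q_1,\quad y\con Q_2,\quad Z\con Q_2,\quad\La_r\cup Q_1^+\ncon Z\cup Q_2^+ .
\]
The last condition does not depend on the edges of $Q_1^+$ or $Q_2^+$. Condition on all other edges, and suppose that it holds. Connections from $\La_r\cup Q_1^+$ then depend only on the edges of $Q_1^+$, and those from $Z\cup Q_2^+$ only on the edges of $Q_2^+$. Applying the second part of Lemma \ref{glue} to each corridor, we get
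\begin{equation}\label{Epiv}
\PP_p(\mathcal E(x,z,w))\le C\,\PP_p(\La_r\con x,\ y\con Z,\ \La_r\ncon Z).
\end{equation}
On the event on the right, the edge $xy$ is pivotal for $\La_r\con\partial\La_R$.

\emph{Step 3: assembling the event.}
Given $\mathcal B=B$, the edges not touching $B$ are independent with parameter $p$. Let $z,w$ be as in Step 1, and consider three events:
\begin{enumerate}
\item[(i)] $\La_r\con\La_r(z)$ in $S$;
\item[(ii)] the translate of $\mathcal S$ by $x$;
\item[(iii)] every open path in $\La_{17r}(w)\setminus B$ that uses no edge of $\La_t(x)$ has diameter less than $s$.
\end{enumerate}
By (\ref{gap}), none of them involves an edge touching $B$, and (i) is independent of the other two. Given the edges of $\La_t(x)$, both (ii) and (iii) are decreasing, and (iii) has probability at least $c$ by Lemma \ref{block}. By the Harris inequality, all three occur with probability at least
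\[
c\,\PP_p(\mathcal S)\,\PP_p(\La_r\con\La_r(z)\text{ in }S).
\]

We check that they imply $\mathcal E(x,z,w)$. The four connections are clear. Since $B$ misses $\La_r\cup Q_1^+$, it remains to exclude an open path from $Q_2^+$ to $\La_r\cup Q_1^+$ that avoids $B$. By (iii), (\ref{gap}) and (\ref{cor1}), such a path uses an edge of $\La_t(x)$. By (iii) again, each maximal subpath using no such edge has diameter less than $s$. So the whole path lies in $\La_{t+s}(x)$, which is disjoint from $\La_r$. By (\ref{cor2}), this contradicts (ii).

Sum over $x$ and $z$, use (\ref{phi}), and average over $B$. This gives
\[
\sum_{x,z,w}\PP_p(\mathcal E(x,z,w))\ge c\,r^d\,\PP_p(\mathcal S).
\]
Each $x$ occurs with boundedly many pairs $(z,w)$. The lemma follows from (\ref{Epiv}) and Russo's formula. $\Box$

\subsection{Proof of Theorem \ref{stable}}

Fix $p<p_c$, write $\xi=\xi(p)$, and set
\[
J(r)=r^d\int_p^{p_c}\psi_{p'}(r)\,dp',\qquad\Sigma(r)=(p_c-p)+\sum_{1\le2^k\le r}J(2^k).
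\]
Since $\ell$ and $\xi$ are nondecreasing, we may integrate Lemma \ref{piv} over $[p,p_c)$ with $R=\lfloor\xi\rfloor$. For $r_0\le r\le\min\{\ell(p),R/C_0\}$, this gives
\[
J(2r)\le\tfrac12J(r)+CW(r,R)\le\tfrac12J(r)+C(r/\xi)^b .
\]
For bounded $r$, we have $J(r)\le C(p_c-p)$. Summing over dyadic scales,
\begin{equation}\label{Sig}
\Sigma(r)\le C\big((r/\xi)^b+p_c-p\big)\qquad\text{for }r\le\min\{\ell(p),R/C_0\}.
\end{equation}

Couple all parameters by uniform labels on the edges. Suppose that $0\con x$ at $p_c$ but not at $p$. Then either $0\con\partial\La_{A|x|}$ at $p_c$, or the connection is created at a parameter in $(p,p_c]$ by an edge of $\La_{A|x|}$. By (\ref{far}),
\[
\tau(x)-\tau_p(x)\le CA^{-b}\tau(x)+\sum_{e\subseteq\La_{A|x|}}\int_p^{p_c}\PP_{p'}(e\text{ is pivotal for }0\con x)\,dp' .
\]

Let $e=\{v,v+e_i\}$ and $h=\min\{|v|,|v-x|,|x|\}$. At most $CA^d$ edges have $h<8$, and each is pivotal with probability at most $C\tau(x)$. For the others, let $t$ be the largest power of two not exceeding $h/8$. At most $CA^dt^d$ edges have a given $t$. If $e$ is closed and pivotal, a copy of $\mathcal T(t)$ occurs in $\La_t(v)$. By independence in disjoint regions, $e$ is closed and pivotal with probability at most
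\[
\begin{cases}
\psi_{p'}(t)\,\pi(|x|/16)^2&\text{if }h\ge|x|/8,\\
\psi_{p'}(t)\,\pi(h/2)\,W(2h,|x|/2)\,\pi(|x|/4)&\text{if }h<|x|/8.
\end{cases}
\]
Both expressions are at most $C\psi_{p'}(t)\tau(x)$. Therefore
\begin{equation}\label{loss}
1-\tau_p(x)/\tau(x)\le C\big(A^{-b}+A^d\,\Sigma(|x|/8)\big).
\end{equation}

For some $x$ with $|x|=\ell(p)+1$, the left side exceeds $1/2$. Choose $A$ large and then $c_0$ small. By (\ref{Sig}) and (\ref{loss}), this is impossible if $\ell(p)<c_0\xi$ and $p_c-p<c_0$. So
\begin{equation}\label{ell}
\ell(p)\ge c_0\,\xi(p)\qquad\text{for $p$ near }p_c .
\end{equation}
Now (\ref{Sig}) and (\ref{loss}), with $A$ large in terms of $\eta$, prove the theorem for $p$ near $p_c$. For the remaining $p$, $\xi(p)$ is bounded, and a small $c$ leaves only $x=0$. $\Box$

\subsection{Notes}
The use of pivotal edges and arm separation to prove stability is due to Kesten \cite{Ke}, whose argument is planar. In higher dimensions, stability is among the postulates of Borgs, Chayes, Kesten and Spencer \cite{BCKS}. Step 1 of Lemma \ref{piv} is a coarse version of the argument of Duminil-Copin and Tassion \cite{DT}. The second moment over points of a path, and its combination with Feng's inequality, come from \cite{Fe,GLZ}. The second part of Lemma \ref{glue} is a form of the quasi-multiplicativity of Basu and Sapozhnikov \cite{BS}, which is discussed at $p_c$ in \cite{GLZ}.

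\section{Scaling law}\label{s5}

\begin{theorem}\label{scaling}
As $p\uparrow p_c$, with $\xi=\xi(p)$ and for each fixed integer $j\ge1$,
\[
q(p)\asymp1/M(\xi),\qquad\EE_p|\CC|^j\asymp\pi(\xi)M(\xi)^j .
\]
Moreover,
\begin{equation}\label{tail}
\PP_p(|\CC|\ge n)\le C\pi(\xi)e^{-cn/M(\xi)}\qquad\text{for }n\ge M(\xi).
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
With Lemma \ref{vol}, this gives $\EE_p|\CC|\asymp n\,\PP_{p_c}(|\CC|\ge n)\asymp n^2\xi^{-d}$ at $n=1/q(p)$. So, whenever the exponents exist,
\[
\varsigma=\varrho=\Delta=\frac{\gamma\delta}{\delta-1},\qquad d\nu=2\Delta-\gamma .
\]
For $d=2$, the relations among $\gamma,\delta,\nu,\Delta$ are Kesten's. For $d=3$ we know of no earlier proof.

\subsection{Volume estimates}

Estimates of the following kind are known at $p_c$ \cite{GLZ}. We need them uniformly in $p$. The cutting of a spanning tree is borrowed from Hutchcroft \cite{Hu2}.

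\begin{lemma}\label{vol}
Let $r\ge1$ and $u>0$.
\begin{enumerate}
\item $\PP_p(\|\CC\|\ge uM(r))\le(1+C/u)\pi(r)$. If $r\le\ell(p)$, then $\PP_p(|\CC|\ge cM(r))\ge c\pi(r)$.
\item Some open cluster of $\La_r$ has at least $n$ edges with probability at most $Ce^{-cn/M(r)}$.
\item $\PP_p(|\CC|\ge n,\ 0\con\partial\La_r,\ 0\ncon\partial\La_{2r})\le C\pi(r)e^{-cn/M(r)}$.
\end{enumerate}
\end{lemma}

\pf The first bound is Markov's inequality in $\La_r$, using (\ref{sums}). Next let $X$ count the vertices of $\CC$ in $\La_r\setminus\La_{r/2}$. If $r\le\ell(p)$, then $\EE_pX\ge c\pi(r)M(r)$. Arms of length $r/8$ from the three points concerned, with (\ref{two}), give $\EE_pX^2\le C\pi(r)M(r)^2$. Also $\PP_p(X>0)\le C\pi(r)$. The Paley--Zygmund inequality, conditional on $X>0$, gives the lower bound.

Given $N$ and $L\le\infty$, call a connected graph \emph{large} if it has at least $N$ vertices or diameter at least $L$. In a rooted spanning tree of a finite cluster, repeatedly remove a minimal large subtree consisting of a vertex and all its remaining descendants. Each piece has at most $2dN$ vertices and lies within $L$ of its top vertex. What remains at the end is not large. Thus a cluster with at least $(2dk+1)N$ vertices has at least $k$ disjoint large pieces. By joining the remainder to an adjacent piece, we may suppose that one of them contains the root.

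Take $L=\infty$ and $N=C'M(r)$. The probability that $\La_{2r}$ contains a large open subgraph is at most $N^{-2}\sum_{x,y\in\La_{2r}}\tau(x-y)$, which is at most $1/2$ for large $C'$. The BK inequality gives the second part. It also gives the third, because the piece containing the origin contributes a factor $C\pi(r)$ by the first part. For $n\le CM(r)$ both bounds are trivial. $\Box$

\subsection{Proof of Theorem \ref{scaling}}

Put $s=\lfloor c_0\xi/10K\rfloor$, so that Lemma \ref{glue} applies by (\ref{ell}). Let $\phi(z)=\PP_p(\La_s\con\La_s(z))$. The Harris inequality and Lemma \ref{glue}, used in large boxes, give $\phi(z+z')\ge c\phi(z)\phi(z')$. Hence
\[
c\phi(z)\le\limsup_k\phi(kz)^{1/k}\le e^{-|z|/\xi}.
\]

Cut $\CC$ as above, with $L=\lceil A\xi\rceil$ and $N=\lceil A'M(L)\rceil$. The probability that $\La_{2L}$ contains a large open subgraph is at most
\[
\epsilon=CA^{2d}e^{-A}+C(A')^{-2}.
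\]
If $\|\CC\|\ge(2dk+1)N$, choose $k$ pieces that include all their ancestors, and round their top vertices to $L\Z^d$. The resulting points form a rooted tree with steps of length at most $4L$. There are at most $C_d^k$ possibilities for it, with $C_d$ depending only on $d$. The cluster $\CC$ is large with probability at most $C\pi(\xi)$. By the BK inequality,
\[
\PP_p\big(\|\CC\|\ge(2dk+1)N\big)\le C\pi(\xi)\,C_d^k\,\epsilon^{k-1}.
\]
Taking $A$ and $A'$ large proves (\ref{tail}), and so $q(p)\ge c/M(\xi)$. The moment estimates follow from (\ref{tail}), the first part of Lemma \ref{vol} and $d>2a$.

It remains to bound $q(p)$ above. Let $R=8Ksk$. Split $\La_R\setminus\{0\}$ into $k$ shells of width $8Ks$, and each shell into its $s^d$ residue classes modulo $s\Z^d$. Let $T$ be one such class. A path $\gamma$ from $0$ to $\partial\La_R$ crosses the middle of the shell, so it meets $Q=\La_{3Ks}(x)\setminus\La_{Ks}(x)$ for some $x\in T$. By Lemma \ref{glue} and (\ref{low}), $\PP_p(x\con\gamma\text{ in }\La_{2R})\ge c\pi(s)$. Applying (\ref{feng}) and summing over $T$,
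\[
\EE_p\big[\|\CC\|\bigm|0\con\partial\La_R\big]\ge ckM(s).
\]
For $0<h<q(p)$, Jensen's inequality gives
\[
\pi_p(8Ksk)\,e^{chkM(s)}\le\EE_pe^{h\|\CC\|}<\infty .
\]
Letting $k\to\infty$ shows that $chM(s)\le8Ks/\xi$. Hence $q(p)\le C/M(\xi)$. $\Box$

\section{Clusters with exactly $n$ edges}\label{s6}

The definition of $t_n$ involves a single value of $|\CC|$. To use Theorem \ref{stable}, we must show that $P_p(n)$ has no narrow peaks as a function of $n$.

\subsection{A bound on the characteristic function}

\begin{lemma}\label{fourier}
For integers $1\le R\le\ell(p)$ and real $|\theta|\le4$,
\[
\Big|\EE_p\big[e^{i\theta|\CC|};\,0\con\partial\La_R\big]\Big|\le C\pi(R)\exp\big\{-c(M(R)|\theta|)^{1/d}\big\}.
\]
\end{lemma}

\pf We will choose a large integer $D>K$ and then a small $\theta_1>0$. Let $\theta\ne0$. If $M(20)|\theta|\le\theta_1$, let $s$ be the largest integer with $M(s)|\theta|\le\theta_1$. Otherwise let $s=20$. In both cases $M(s)|\theta|\asymp1$. By (\ref{reg}), it suffices to prove the bound $C\pi(R)e^{-cR/s}$, and we may suppose that $R\ge24Ds$.

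The \emph{cell} at $z$ is $\La_{Ds}(z)$, and its \emph{core} is $\La_s(z)$. Its \emph{ring} consists of the edges of the cell that are not edges of the core. Let $\mathcal U$ be the event that exactly one open cluster of the ring joins the core to the boundary of the cell. On $\mathcal U$, let $X$ be the number of edges in the open cluster of the cell that contains this crossing cluster. Put
\[
\chi=\PP_p\big(\La_s(z)\con\partial\La_{2Ds}(z)\bigm|\text{ring}\big).
\]
Call the cell \emph{good} if
\[
\mathcal U\text{ occurs},\qquad\chi\ge c_1,\qquad\big|\EE_p[e^{i\theta X}\mid\text{ring}]\big|\le1-c_1 .
\]
This property depends only on the ring.

\emph{Step 1: for small $c_1$, a cell is good with probability at least $c$.}
Take $z=0$. If $M(20)|\theta|>\theta_1$, open the whole ring. Then $X$ takes each of two consecutive values with probability at least $c$, which suffices.

Otherwise, let $v\in\La_{s/2}$. By (\ref{low}), $\PP_p(v\con\partial\La_{2Ds})\ge c\pi(Ds)$. Suppose that this connection occurs and $\mathcal U$ fails. Follow an open path from $v$ until it first meets a crossing cluster, and continue in that cluster to $\partial\La_{Ds}$. Another crossing cluster is disjoint from this route. By the BK inequality, this has probability at most
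\[
\pi(Ds/2)\,W(s,Ds)\le CD^{-b}\pi(Ds).
\]
The constants so far do not depend on $D$. Fix $D$ so that the second bound is at most half of the first.

Let $Y$ count the vertices of $\La_{s/2}$ joined to $\partial\La_{Ds}$, and put $Y_1=\EE_p[Y\mid\text{ring}]$. Given the ring, $Y$ is independent of the event defining $\chi$. Summing over $v$ therefore gives
\[
\EE_p[Y_1\chi;\,\mathcal U]\ge cM(s).
\]
On $\mathcal U$ we have $Y\le X$. By Lemma \ref{vol}, $X_4=\EE_p[X^4\mid\text{ring}]$ satisfies $\EE_p[X_4;\mathcal U]\le CM(s)^4$. Discard the rings for which $\chi$ or $Y_1/M(s)$ is very small, or $X_4/M(s)^4$ is very large. These contribute at most half of the last display. So, with probability at least $c$,
\[
\mathcal U\text{ occurs},\qquad\chi\ge c,\qquad Y_1\ge cM(s),\qquad X_4\le CM(s)^4 .
\]

Fix such a ring. Both $Y$ and $X-Y$ are increasing in the edges of the core, so ${\rm Var}\,X\ge{\rm Var}\,Y$ by the Harris inequality. By Lemma \ref{block}, $Y=0$ with probability at least $c$, whence ${\rm Var}\,Y\ge cM(s)^2$. Thus
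\begin{align*}
\big|\EE_p[e^{i\theta X}\mid\text{ring}]\big|^2&\le1-\theta^2\,{\rm Var}\,X+\theta^4X_4/12\\
&\le1-c\theta^2M(s)^2+C\theta^4M(s)^4 .
\end{align*}
A small choice of $\theta_1$ completes this step.

\emph{Step 2: a long cluster meets many good cells.}
Consider the shells between the radii $R_j=\lceil R/2\rceil+6Dsj$ that lie in $\La_R$. There are at least $cR/s$ of them. In shell $j$, put cells at a maximal $5Ds$-separated subset of $\partial\La_{R_j+3Ds}$. Let $t=R_j+Ds$, and assign to each $v\in\partial\La_t$ a centre $z(v)$ within distance $7Ds$. Let $F$ be the set of $v$ whose cell is good, and let $T$ be the union of the cores of the good cells of this shell.

Work in $\La_{R_{j+1}}$, and condition on the edges of $\La_{R_j}$ and of the rings. Let $\gamma$ be a path from $0$ to some $v\in F$. The sphere $\partial\La_{2Ds}(z(v))$ touches $\partial\La_t$. Let $Q$ consist of this sphere and a path of length at most $Cs$ in $\partial\La_t$ from it to $v$. Since $D>K$, no edge of $Q^+$ has been conditioned. The core at $z(v)$ reaches $Q$ with probability at least $c_1$. By Lemma \ref{glue}, it reaches $\gamma$ with probability at least $c$. So (\ref{feng}) shows that $0\con T$ is at least $c$ times as likely as $0\con F$.

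The rings of this shell are independent of the edges of $\La_t$. Let $I_j$ be the indicator that $0\con T$ in $\La_{R_{j+1}}$, and let $\mathcal F_j$ be generated by the edges of $\La_{R_j}$. By Step 1,
\[
\EE_p[I_j\mid\mathcal F_j]\ge c\,\PP_p(0\con\partial\La_t\mid\mathcal F_j).
\]
Each of the events $I_j=1$ and $0\con\partial\La_{R_{j+1}}$ implies $0\con\partial\La_t$. Hence
\[
\EE_p\big[(1-c_1)^{I_j};\,0\con\partial\La_{R_{j+1}}\bigm|\mathcal F_j\big]\le(1-c)\,\mathbf 1\{0\con\partial\La_{R_j}\}.
\]
Iterating over the shells,
\begin{equation}\label{many}
\EE_p\big[(1-c_1)^{\sum_jI_j};\,0\con\partial\La_R\big]\le C\pi(R)e^{-cR/s}.
\end{equation}

\emph{Step 3: conditional independence.}
Reveal every edge except those in the cores of good cells. The unrevealed edges remain independent with parameter $p$. A good core affects no connection between boundary vertices of its cell, because a path through it can be rerouted in the unique crossing cluster. So we now know whether $0\con\partial\La_R$, and which good cells have their crossing cluster in $\CC$. There are at least $\sum_jI_j$ such cells, and $|\CC|$ is a known quantity plus the sum of their independent variables $X$. The lemma follows from (\ref{many}). $\Box$

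\subsection{Pointwise estimates}

Note that $\pi(r)/M(r)=r^{-d}$. This is the natural size of $P_p(n)$ when $n\asymp M(r)$.

\begin{theorem}\label{local}
Fix $u>0$.
\begin{enumerate}
\item If $1\le r\le\ell(p)$ and $n\ge uM(r)$, then
\[
|P_p(n+1)-P_p(n)|\le Cr^{-d}/M(r).
\]
\item For every $\eta>0$ there is $A$ such that, if $r\ge A$, $\xi(p)\ge Ar$ and $n\ge uM(r)$, then
\[
|P_p(n)-P_{p_c}(n)|\le\eta r^{-d}.
\]
\item If $p<p_c$ is near $p_c$, $\xi=\xi(p)$ and $n\ge M(\xi)$, then $P_p(n)\le C\xi^{-d}e^{-cn/M(\xi)}$.
\end{enumerate}
\end{theorem}

\pf Write $\nabla$ for the forward difference in $n$, and put
\[
\nu_R(n)=\PP_p(|\CC|=n,\ 0\con\partial\La_R).
\]
By Fourier inversion and Lemma \ref{fourier},
\[
\sup_n|\nabla^k\nu_R(n)|\le CR^{-d}M(R)^{-k}\qquad(k=1,2,\ R\le\ell(p)).
\]
For the first part, we may take $r$ to be a power of two. For $n\ge1$ we have $P_p(n)=\nu_r(n)+\sum_R\mu_R(n)$, where $\mu_R=\nu_R-\nu_{2R}\ge0$ and $R<r$ runs over powers of two. Averaging $\nabla\mu_R(n+i+j)$ over $0\le i,j<h$ shows that
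\[
|\nabla\mu_R(n)|\le(h-1)\sup|\nabla^2\mu_R|+h^{-2}\sum_{k\ge n}\mu_R(k).
\]
By Lemma \ref{vol}, the last sum is at most $C\pi(R)e^{-3cn/M(R)}$ for some $c$. With $h=\lceil M(R)e^{-cn/M(R)}\rceil$, we obtain
\[
|\nabla\mu_R(n)|\le CR^{-d}M(R)^{-1}e^{-cn/M(R)}.
\]
Summing over $R$ with the help of (\ref{reg}) proves the first part.

For the second, let $h=\lfloor\epsilon M(r)\rfloor$ with $\epsilon<u/2$, and put $\Phi(k)=h^{-2}(h-|k-n|)_+$. These weights sum to one. By the first part,
\[
|P_p(n)-\EE_p\Phi(|\CC|)|\le C\epsilon r^{-d},
\]
and the same holds at $p_c$. Couple the two clusters monotonically. An edge of the critical cluster that is missing at $p$ either has an endpoint missing at $p$, or has its label in $(p,p_c]$ and both endpoints present. Hence, for $L\ge1$,
\begin{multline*}
|\EE_{p_c}\Phi(|\CC|)-\EE_p\Phi(|\CC|)|\\
\le\frac{\pi(Lr)}h+\frac C{h^2}\sum_{x\in\La_{Lr}}\big(\tau(x)-\tau_p(x)+(p_c-p)\tau(x)\big).
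\end{multline*}
By Theorem \ref{stable} and (\ref{sums}), this is at most $Cr^{-d}(L^{-b}\epsilon^{-1}+\eta'L^d\epsilon^{-2})$, where $\eta'\to0$ as $A\to\infty$ with $L$ fixed. Choose $\epsilon$, then $L$, then $A$.

For the third part, use the first with $r=\lfloor c_0\xi\rfloor$. On $k\ge n$, the sequence $P_p(k)$ has Lipschitz constant $B=C\xi^{-d}/M(\xi)$. So $\PP_p(|\CC|\ge n)\ge P_p(n)^2/2B$, and (\ref{tail}) applies. $\Box$

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{vol} and hypothesis $(\pi)$, there are $c,C$ such that
\[
\PP_{p_c}\big(cM(r)\le|\CC|\le CM(r)\big)\ge c\pi(r)
\]
for all large $r$. We may therefore choose $n=n(r)$ with
\begin{equation}\label{goodn}
n\asymp M(r),\qquad P_{p_c}(n)\ge cr^{-d}.
\end{equation}
By (\ref{reg}), every interval $[N,C'N]$ with $N$ large contains such an $n$. For fixed $p<p_c$, the probability $\PP_p(|\CC|\ge n)$ decays exponentially and bounds $P_{p'}(n)$ for all $p'\le p$. So $t_n\to p_c$ along these integers.

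We first show that $nq(t_n)\ge c$. Choose $A$ large, and let $p_r$ satisfy $\xi(p_r)=Ar$. By (\ref{goodn}) and the second part of Theorem \ref{local}, we may arrange that
\[
P_{p_r}(n)\ge\kappa P_p(n)\qquad\text{for all }p\in[p_r,p_c].
\]
If $P_p(n)$ attains its maximum over $(0,p_c]$ in this interval, then $t_n\le p_r$ by definition. If it does so below $p_r$, the same is true. By Theorem \ref{scaling},
\[
q(t_n)\ge q(p_r)\ge c/M(Ar)\ge c/n .
\]

We next show that $nq(t_n)\le C$. Put $\xi=\xi(t_n)$ and $x=n/M(\xi)$, and suppose that $x\ge1$. By (\ref{goodn}), the third part of Theorem \ref{local} and (\ref{reg}),
\[
c\kappa\le r^dP_{t_n}(n)\le C(r/\xi)^de^{-cx}\le Cx^{d/(d-a)}e^{-cx}.
\]
So $x$ is bounded, and Theorem \ref{scaling} gives the claim.

Thus $nq(t_n)\asymp1$, and Theorem \ref{comb} gives the first assertion of Theorem \ref{main}.

Finally, suppose that hypothesis $(\lambda)$ holds, and let $\eta>0$ be small. For small $\epsilon$, choose integers $n_\pm\asymp\epsilon^{-1/\lambda\mp\eta}$ that satisfy (\ref{goodn}). Then $t_{n_-}\le p_c-\epsilon\le t_{n_+}$. Since $q$ is monotone,
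\[
c\,\epsilon^{1/\lambda+\eta}\le q(p_c-\epsilon)\le C\epsilon^{1/\lambda-\eta}.
\]
So hypothesis $(\varrho)$ holds with $\varrho=1/\lambda$. By Theorem \ref{alld}, hypothesis $(\varsigma)$ holds and $\varsigma\lambda=1$. $\Box$

\end{document}
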